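# One binder suffices: a short construction of the presheaf model of Clocked Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that Clocked Type Theory is sound in presheaves on time objects, with tick assumptions interpreted by a left adjoint to "later". We treat a tick as a property of an arrow: it strictly lowers the time on a clock. Functions, clock quantification and the later modality then become one construction. We also show that the annotation on the tick constant, added in the journal version of the theorem, cannot be dropped.

## 1. Introduction

### Known results

Clocked Type Theory (CloTT) is due to Bahr, Grathwohl and Møgelberg [1]. Mannaa and Møgelberg [2] consider it without universes and with extensional identity types, clock irrelevance and tick irrelevance. Their main theorem is that it has a sound interpretation in the presheaf category of Bizjak and Møgelberg [4] (see also [5]).

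The simplest proof I know is that of Mannaa, Møgelberg and Veltri [3], on which later work [6, 7] builds. It corrects an error in the left adjoint of [2] and has four stages:

1. Construct an adjunction on the slice over the object of clocks, and extend its right adjoint to families and elements.
2. Derive a dependent right adjoint [8], and transfer it to an internally indexed family on the whole category.
3. Verify the remaining constants and axioms, using the theory of [4] for clock irrelevance.
4. Prove soundness, substitution and three auxiliary lemmas by simultaneous induction.

That proof moves clocks into the ordinary context and annotates applications of the tick constant ⋄ with an explicit substitution. It also treats universes, which are not part of the theorem of [2] and are not treated here.

### What is new

Both [2] and [3] start from the absence of a presheaf of ticks. But the Kripke function space does not need its domain to be a presheaf. It only needs a set of arguments for each *arrow* into the future, and ticks provide that. This gives the following simplifications.

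- **One binder.** One definition and one lemma interpret Π, ∀κ and ▷. Stages 1 and 2 disappear, and the adjunction becomes a corollary.
- **Tick irrelevance** is the defining relation of context extension.
- **Fresh clocks.** One calculation handles both ⋄ and the separate clock context of [2], which we keep. One more proves clock irrelevance for all three binders, without the theory of [4].
- **Substitution** is proved on raw expressions, independently of typing and soundness. Only variables and tick applications need an argument.

Sections 3 and 4 contain the whole proof. They use no result from the papers above.

Like [3], we annotate ⋄. Section 7.1 of [2] claims that this is unnecessary. Section 5 refutes the claim: the unannotated calculus proves a ⋄-free equation that is false in the presheaf model. I have not found this observation in the literature. Section 6 shows that the unannotated calculus still has a model in partial equivalence relations.

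**Borrowed ideas.** Our two basic formulas are dependent forms of the coend and end of a profunctor, which Kavvos [9] uses for modal logic. Invariance under fresh clocks comes from [4], interpreting ⋄ by inverting a projection from [3], and the view of clocks as timeless from [6]. Partial interpretation of raw syntax is Streicher's method (see [10]), used here with untyped set-theoretic values as in Aczel [11].

## 2. The theorem

### Syntax

A context Φ = (Δ; Γ) consists of a finite set Δ of clock variables and a list Γ of declarations x:A and α:κ, with κ ∈ Δ. We also call a clock variable κ a declaration. The context Φ,d adds d to Δ if d is a clock, and to the end of Γ otherwise. Declared and bound names are always chosen fresh.

We write Πd.B for any of Π(x:A).B, ∀κ.B and ▷(α:κ).B, and λd.t for the corresponding abstraction. If Φ,d ⊢ B then Φ ⊢ Πd.B. If Φ,d ⊢ t : B then Φ ⊢ λd.t : Πd.B. There are four eliminations, where κ′ ∈ Δ:

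| Premises | Conclusion |
|---|---|
| Φ ⊢ t : Π(x:A).B and Φ ⊢ u : A | Φ ⊢ t u : B[u/x] |
| Φ ⊢ t : ∀κ.B | Φ ⊢ t[κ′] : B[κ′/κ] |
| Φ ⊢ t : ▷(α:κ).B | Φ, α:κ, Γ′ ⊢ t[α] : B |
| Φ,κ ⊢ t : ▷(α:κ).B | Φ ⊢ (κ.t)[⋄,κ′] : B[⋄/α][κ′/κ] |

The term (κ.t)[⋄,κ′] binds κ in t. It is the annotated form of the term (t[κ′/κ])[⋄] of [2]. For α:κ, the substitution [⋄/α] replaces each subterm s[α] by (κ.s)[⋄,κ].

Each elimination has a β-rule: if t = λd.b and the type in the conclusion is Bθ, the term in the conclusion equals bθ. The first three have η-rules. Write ▷^κA for ▷(α:κ).A when A is a type before α is declared. The remaining special rules are these.

- **Fixed points.** If t : ▷^κA → A then dfix^κ t : ▷^κA. If t has this type in Φ,κ, then (κ.dfix^κ t)[⋄,κ′] ≡ (t (dfix^κ t))[κ′/κ] in Φ.
- **Tick irrelevance.** If Φ ⊢ t : ▷^κA then t[α] ≡ t[α′] in Φ, α:κ, α′:κ.
- **Clock irrelevance.** If Φ ⊢ A and Φ ⊢ t : ∀κ.A then t[κ′] ≡ t[κ″].

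Given equality reflection, the last two are equivalent to the axioms tirr and cirr of [2], whose witnesses we read as double abstractions of refl.

Finally there are the usual rules for variables, conversion, Σ, ℕ, and identity types with reflection. The recursor of ℕ takes its step as a function. Congruence rules have the shape of the typing rules. Every rule has among its premises the well-formedness of the contexts and types it mentions.

### The category

A *world* w is a finite set of clocks, from a fixed countable supply, with a time w(μ) ∈ ℕ for each μ ∈ w. An *arrow* σ : w → v is a function with v(σμ) ≤ w(μ) for all μ. A *presheaf* is a covariant functor from worlds to sets. The presheaf Clk sends w to its set of clocks.

A *family* A over a presheaf X has a set A(γ) for each element γ of X, and a functorial action a ↦ σa from A(γ) to A(σγ). A *section* chooses a(γ) ∈ A(γ) with σ(a(γ)) = a(σγ). Reindexing along h : Y → X is written A∘h and a∘h.

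The category GR[Δ] of [2] consists of the families over Clk^Δ, or equivalently the presheaves over Clk^Δ. For c : Δ → w, the set (▶^κF)(w,c) is a singleton if cκ has time 0. Otherwise it is F(w′,c), where w′ lowers that time by one.

**Theorem.** CloTT has an interpretation, defined on expressions and hence independent of derivations, with the following properties.

1. Well-formed contexts (Δ; Γ) denote objects of GR[Δ], types denote families, and terms denote sections. Judgementally equal expressions have equal denotations.
2. Substitution denotes reindexing.
3. Extension by α:κ denotes a left adjoint of ▶^κ, and ▷(α:κ) denotes its dependent right adjoint. The quantifier ∀κ denotes the limit over the time on a fresh clock.

## 3. One binder

Say that σ : w → v **ticks** μ if v(σμ) < w(μ). If σ ticks μ, or τ ticks σμ, then τσ ticks μ.

Let w+n be w with a new clock # of time n, and let ι : w → w+n be the inclusion. The arrows w+n → v are the pairs ⟨σ,μ⟩, where σ : w → v and μ ∈ v is the image of #, subject to v(μ) ≤ n.

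### Domains, extension and product

A **domain** D over X assigns a set D(γ,σ) to each γ ∈ X(w) and σ : w → v. We use just two kinds:

- a family A, with D(γ,σ) = A(σγ); this includes Clk, with D(γ,σ) = Clk(v);
- Tick_k for a map k : X → Clk, with D(γ,σ) = {∗} if σ ticks k(γ), and ∅ otherwise.

In both cases a ∈ D(γ,σ) gives τa ∈ D(γ,τσ), where τ∗ = ∗. Also D(τγ,σ) ⊆ D(γ,στ). This inclusion is an equality for τ = ι, because ι preserves times.

The **extension** X.D has as elements at v the triples (γ,σ,a) with σ : w → v, γ ∈ X(w) and a ∈ D(γ,σ), modulo the equivalence generated by

> [τγ, σ, a] = [γ, στ, a]  for a ∈ D(τγ,σ).  (1)

The action is τ[γ,σ,a] = [γ,τσ,τa]. The projection p : X.D → X is p[γ,σ,a] = σγ. A map h : Y → X gives a domain (D∘h)(γ,σ) = D(hγ,σ) and a **lift**

> h⁺ : Y.(D∘h) → X.D,  h⁺[γ,σ,a] = [hγ,σ,a].

All three formulas respect (1). Lifting is functorial, and p h⁺ = h p.

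If D is a family, each class has exactly one representative with σ = id, which we write (γ,a). So X.D is then the usual comprehension. In particular X.Clk = X × Clk.

For a family B over X.D, let **Π(D,B)(γ)** be the set of functions φ on pairs (σ,a) with a ∈ D(γ,σ) such that

> φ(σ,a) ∈ B[γ,σ,a]  and  τ(φ(σ,a)) = φ(τσ,τa).  (2)

The action is (τφ)(σ,a) = φ(στ,a) for a ∈ D(τγ,σ). It is well typed by (1). If D is a family, this is the usual dependent product, and application is natural: τ(φ(id,a)) = (τφ)(id,τa).

For arbitrary functions b on the elements of X.D and f on the elements of X, put

> (lam b)(γ)(σ,a) = b[γ,σ,a],  (open f)[γ,σ,a] = f(γ)(σ,a).

Here open f is defined only if the right side always exists and respects (1).

**Lemma 1.** The operations lam and open are inverse bijections between sections of B and sections of Π(D,B). Moreover, whenever the left sides are defined,

> Π(D,B)∘h = Π(D∘h, B∘h⁺),  (lam b)∘h = lam(b∘h⁺),  (open f)∘h⁺ = open(f∘h).

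*Proof.* Both kinds of section are functions of (γ,σ,a). Respecting (1) says that f(τγ) = τ(f(γ)). Commuting with the action on X.D says that each f(γ) satisfies (2). The three equations are read off from the formula for h⁺. ∎

**Lemma 2 (tick irrelevance).** For D = Tick_k, the maps p, p⁺ : X.D.(D∘p) → X.D are equal.

*Proof.* They send [[γ,σ,∗],τ,∗] to [γ,τσ,∗] and [σγ,τ,∗]. These are equal by (1). ∎

**Lemma 3 (fixed points).** Let A be a family over X, let L = Π(Tick_k, A∘p), and let f be a section of Π(L, A∘p). Recursion on the time of k(γ) defines a section ψ of L by

> ψ(γ)(σ,∗) = f(σγ)(id, ψ(σγ))  for σ ticking k(γ).  (3)

*Proof.* Once ψ(γ) ∈ L(γ) is known, (3) gives τ(ψ(γ)) = ψ(τγ). We prove membership by induction on the time. If σ ticks k(γ), then ψ(σγ) ∈ L(σγ) by induction, so the right side of (3) lies in A(σγ). By naturality of application, τ sends it to f(τσγ)(id, ψ(τσγ)). This is (2). ∎

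### Fresh clocks

**Lemma 4.** Let π and q be the two projections of X × Clk. The following maps are isomorphisms.

(a) (X × Clk).(D∘π) → X.D × Clk, given by [(γ,ℓ),σ,a] ↦ ([γ,σ,a], σℓ).

(b) p : (X × Clk).Tick_q → X × Clk. Its inverse sends (γ,μ) to [(ιγ,#), ⟨id,μ⟩, ∗], where # has more time than μ.

*Proof.* In (b), let D be the one-point family, so that X.D = X and p has the formula in (a). In either case, for a triple (γ,σ,a) with σ : w → v, a clock μ ∈ v and n > v(μ), put

> jₙ(γ,σ,a; μ) = [(ιγ,#), ⟨σ,μ⟩, a],  where ι : w → w+n.

This is legitimate in (a) because D(ιγ,⟨σ,μ⟩) = D(γ,σ). It is legitimate in (b) because ⟨σ,μ⟩ ticks #.

Let τ : w₀ → w, γ₀ ∈ X(w₀) and m ≥ n. The arrow ⟨ιτ,#⟩ : w₀+m → w+n sends (ιγ₀,#) to (ιτγ₀,#). So (1) gives

> jₙ(τγ₀,σ,a; μ) = jₘ(γ₀,στ,a; μ).

Hence j is independent of n (take τ = id) and is well defined on X.D × Clk.

It is a right inverse because [ιγ,⟨σ,μ⟩,a] = [γ,σ,a]. It is a left inverse because, for n > w(ℓ), the arrow ⟨id,ℓ⟩ sends (ιγ,#) to (γ,ℓ), so that [(γ,ℓ),σ,a] = jₙ(γ,σ,a; σℓ). ∎

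Call a family A **invariant** if ι : A(γ) → A(ιγ) is bijective for all γ and n.

**Lemma 5 (clock irrelevance).**

(a) If B is invariant, so is Π(D,B).

(b) If A is invariant and φ ∈ Π(Clk, A∘p)(γ), then φ(id,μ) does not depend on μ.

*Proof.* (a) Fix n and χ ∈ Π(D,B)(ιγ). The equation ιφ = χ says that

> φ(σ,a) = χ(⟨σ,μ⟩, a)  for all σ : w → v, a ∈ D(γ,σ) and μ ∈ v with v(μ) ≤ n.  (4)

Using (2) with ι : v → v+n, any solution satisfies

> ι(φ(σ,a)) = χ(⟨ισ,#⟩, ιa).  (5)

Since B is invariant, (5) determines a unique function φ. Acting on (5) by ⟨id,μ⟩ gives (4). Acting on it by ⟨ιτ,#⟩ gives ι(τ(φ(σ,a))) = ι(φ(τσ,τa)), and so (2).

(b) Given two clocks, take n at least as large as both their times. Write φ(ι,#) = ιc with c ∈ A(γ). Acting by ⟨id,μ⟩ gives φ(id,μ) = c for both. ∎

## 4. Interpretation and soundness

### Frames

A **frame** 𝐗 = (Δ; z₁:D₁, …, zₙ:Dₙ) is a semantic context. Its presheaf is X = Clk^Δ.D₁.⋯.Dₙ. Each Dᵢ is a family if zᵢ is a term variable, and some Tick_κ if zᵢ is a tick variable. Here κ ∈ Δ also names the map to Clk that projects to Clk^Δ and evaluates at κ.

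For fresh κ, the frame 𝐗,κ has clock set Δ ∪ {κ}. Its list is reindexed along the projection Clk^(Δ∪{κ}) → Clk^Δ and the successive lifts of that projection. By n uses of Lemma 4(a), the last lift and κ together form an isomorphism onto X × Clk. We identify these two presheaves and also write 𝐗,κ:Clk.

Thus **for all three sorts of name, 𝐗,z:D has presheaf X.D**. By functoriality of lifting, adding a clock commutes with adding any other name.

### Interpretation

We define ⟦e⟧ in a frame 𝐗 partially, by recursion on the raw expression e. A type denotes a family over X. A term denotes a function from the elements of X to sets. A clause is undefined if any part of it is undefined or uses an undeclared name.

**Binders.** The declarations x:A, κ and α:κ denote the domains ⟦A⟧, Clk and Tick_κ. If d declares z and denotes D, interpret the body in 𝐗,z:D and put

> ⟦Πd.B⟧ = Π(D,⟦B⟧),  ⟦λd.t⟧ = lam ⟦t⟧.

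**Atoms.** Call x and t[α] *atoms*, with *heads* x and α. Consider an atom e in a frame 𝐗,z:D whose list ends with z.

- If e is the variable z, it denotes (γ,a) ↦ a.
- If e is t[z], it denotes open ⟦t⟧, with t interpreted in 𝐗.
- Otherwise it denotes ⟦e⟧∘p, with e interpreted in 𝐗.

**Other applications.**

> ⟦t u⟧(γ) = ⟦t⟧(γ)(id, ⟦u⟧(γ)),
>
> ⟦t[κ]⟧(γ) = ⟦t⟧(γ)(id, κ(γ)),
>
> ⟦(κ.t)[⋄,κ′]⟧(γ) = ⟦t⟧(ιγ,#)(⟨id,κ′(γ)⟩, ∗).

In the last clause t is interpreted in 𝐗,κ, and # has one more unit of time than κ′(γ).

**Fixed points.** ⟦dfix^κ t⟧ is defined by the recursion (3), with k = κ and f = ⟦t⟧.

**The remaining clauses are pointwise.** The type ℕ denotes the constant family. The type Σ(x:A).B denotes at γ the set of pairs (a,b) with a ∈ ⟦A⟧(γ) and b ∈ ⟦B⟧(γ,a). The type t =_A u is defined when ⟦t⟧ and ⟦u⟧ are sections of ⟦A⟧; it is {∗} where they agree and empty elsewhere. The term refl denotes ∗. Pairs, projections, zero, successor and the recursor are computed separately at each γ, applying functions by φ(id,–).

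No clause depends on the choice of names.

**Every defined ⟦A⟧ is invariant**, by induction on A. For ℕ and Σ this is immediate. For t =_A u it follows from injectivity of ι on ⟦A⟧. For the three binders it is Lemma 5(a).

### Substitution

We consider maps of frames (θ,h) : 𝐘 → 𝐗, consisting of a syntactic substitution θ and a map h : Y → X. The **basic** maps are:

- **(R)** (ν, –∘ν) : (Δ′; ) → (Δ; ), for any function ν : Δ → Δ′;
- **(W)** (id, p) : 𝐗,z:D → 𝐗, for a term or tick variable z;
- **(T)** ([u/x], γ ↦ (γ,⟦u⟧(γ))) : 𝐗 → 𝐗,x:A, when ⟦u⟧ is a section of A;
- **(⋄)** ([⋄/α], p⁻¹) : 𝐗,κ → 𝐗,κ,α:Tick_κ, using Lemma 4(b).

The lift of (θ,h) along a fresh name z is (θ,h⁺) : 𝐘,z:D∘h → 𝐗,z:D. An **elementary** map is a basic map lifted along zero or more term and tick variables. Every such map satisfies κ∘h = κθ on clock variables.

Lifts of (R) include clock weakening p : 𝐗,κ → 𝐗. They also include clock instantiation 𝐗 → 𝐗,κ, with θ = [κ′/κ] and h(γ) = (γ,κ′(γ)).

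**Lemma 6.** If (θ,h) : 𝐘 → 𝐗 is elementary and ⟦e⟧ is defined in 𝐗, then ⟦eθ⟧ is defined in 𝐘 and equals ⟦e⟧∘h.

*Proof.* We run the argument twice, first for kinds (R) and (W), then for kinds (T) and (⋄).

*Each kind is closed under lifting along a clock κ.* This lift is h × Clk, the unique map over h that preserves κ. It therefore commutes with the other lifts, and we need only consider basic maps. It turns (R) into (R) and (W) into (W). A map (⋄) is inverse to a map (W), so it also turns (⋄) into (⋄). For (T) we need u to denote ⟦u⟧∘p in 𝐗,κ, which the first round provides.

Now use induction on e.

*Suppose e is not an atom.* Its immediate subexpressions are interpreted in 𝐗 or in some 𝐗,z:D. The induction hypothesis applies to them, with (θ,h) or its lift. The operation that combines them commutes with reindexing. For binders this is Lemma 1. For ⋄ it holds because h⁺(ιγ,#) = (ι(hγ),#). For dfix, the function ψ∘h satisfies (3) for f∘h and k∘h. All other clauses are pointwise.

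*Suppose e is an atom.* Use an inner induction on the number of lifts. First let h = h₀⁺ be a lift along z.

- If e = z, the claim is immediate.
- If e = t[z], the outer hypothesis and Lemma 1 give open ⟦tθ⟧ = open(⟦t⟧∘h₀) = (open ⟦t⟧)∘h₀⁺.
- Otherwise, with denotations taken before z is added, the inner hypothesis gives ⟦e⟧∘p∘h₀⁺ = ⟦e⟧∘h₀∘p = ⟦eθ⟧∘p. This is the denotation of eθ in 𝐘. In the first round that holds by definition, since eθ is an atom with the same head. In the second round it holds by (W).

Now let the map be basic. For (R) no atom is defined. For (W) the claim is the definition. For (T) and (⋄), an atom whose head is not the substituted name is defined in 𝐘. It therefore does not contain that name, and the claim follows from p h = id. The case e = x of (T) is immediate.

There remains e = t[α] in (⋄). Renaming the bound clock, eθ is (κ₁.t[κ₁/κ])[⋄,κ]. At an element (γ,μ) of X × Clk it denotes

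> ⟦t[κ₁/κ]⟧(ιγ,ιμ,#)(⟨id,μ⟩,∗) = ⟦t⟧(ιγ,#)(⟨id,μ⟩,∗) = (open ⟦t⟧)(p⁻¹(γ,μ)).

The first equality uses the lift of (R) for κ ↦ κ₁, which is (γ,μ,μ₁) ↦ (γ,μ₁). The second is Lemma 4(b). ∎

Lemma 6 extends to composites of elementary maps, and these are closed under lifting. Up to the choice of names, they include all the simultaneous substitutions of [2, §5.1]. The empty substitution is (R) composed with weakenings. Extension by a term is a lift composed with (T). Extension by a tick is a lift composed with weakenings. Extension by ⋄ is two lifts composed with (⋄) and a clock instantiation. This proves part 2 of the theorem.

### Soundness

Interpret (Δ; Γ) as the frame obtained from (Δ; ) by adding the denotations of the declarations of Γ in order. If ⟦Φ⟧ is defined, Lemma 6 for (R) gives ⟦Φ,κ⟧ = ⟦Φ⟧,κ.

We prove part 1 by induction on derivations, including the assertion that all the denotations are defined. Formation and introduction for Πd follow from Lemma 1. The variable rule follows from weakening.

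**Eliminations.** Each of the four denotes (open ⟦t⟧)∘h, for a composite (θ,h) of elementary maps such that the type in the conclusion is Bθ:

| Term | Map |
|---|---|
| t u | (T) |
| t[κ′] | clock instantiation i |
| t[α] | weakening by Γ′ |
| (κ.t)[⋄,κ′] | p⁻¹∘i |

By Lemmas 1 and 6, this is a section of ⟦B⟧∘h = ⟦Bθ⟧. All four β-rules are the calculation

> (open lam ⟦b⟧)∘h = ⟦b⟧∘h = ⟦bθ⟧.

For η, the application of t to the newly declared name denotes open ⟦t⟧. This holds by definition for ticks and by weakening in the other two cases. Now use lam open ⟦t⟧ = ⟦t⟧.

**Fixed points.** The typing rule follows from weakening and Lemma 3. Equation (3) says that

> open ⟦dfix^κ t⟧ = ⟦t (dfix^κ t)⟧∘p.

Composing with p⁻¹∘i gives the unfolding rule.

**Tick irrelevance.** The term t[α] denotes (open ⟦t⟧)∘p. The term t[α′] denotes open(⟦t⟧∘p) = (open ⟦t⟧)∘p⁺. Apply Lemma 2.

**Clock irrelevance.** By weakening, ⟦∀κ.A⟧ = Π(Clk, ⟦A⟧∘p). Since ⟦A⟧ is invariant, Lemma 5(b) applies.

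**Ordinary rules.** The rules for Σ, ℕ and identity types, including reflection, hold at each γ as they do in sets. The resulting terms are natural because the actions are componentwise. For the recursor, use induction on the numeral and naturality of application. Conversion is immediate. Congruence holds because each clause uses only the denotations of its subexpressions.

This proves part 1.

### Identification of the model

For c : X → Clk^Δ put ◀^κX = X.Tick_κ, and on maps put ◀^κh = h⁺. Lemma 1 says exactly that Π(Tick_κ,–) is a dependent right adjoint of ◀^κ.

Let F be a family over Clk^Δ. Maps ◀^κX → F in GR[Δ] are sections of F∘c∘p. By Lemma 1 they correspond naturally to maps X → Π(Tick_κ, F∘p).

No arrow ticks a clock of time 0. If w(μ) > 0, the arrows that tick μ are those that factor through the identity function w → w′, where w′ lowers the time of μ by one. The factorisation is unique. Hence Π(Tick_κ, F∘p) ≅ ▶^κF, and ◀^κ ⊣ ▶^κ.

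Finally, write ιₙ : w → w+n. The map φ ↦ (φ(ιₙ,#))ₙ identifies Π(Clk,B)(γ) with limₙ B(ιₙγ,#). Its inverse sends (bₙ) to the function (σ,μ) ↦ ⟨σ,μ⟩bₙ, for any sufficiently large n.

This proves part 3 and completes the proof of the theorem. ∎

## 5. The annotation is necessary

The *unannotated calculus* writes (t[κ′/κ])[⋄] in place of (κ.t)[⋄,κ′], and so forgets t. The proposition in [2, §7.1] asserts that the denotation does not depend on the choice of t.

**Proposition 7.** There are ⋄-free terms Φ,κ ⊢ s, u : ▷^κℕ, with s[κ′/κ] and u[κ′/κ] syntactically identical, such that:

(a) ⟦(κ.s)[⋄,κ′]⟧ ≠ ⟦(κ.u)[⋄,κ′]⟧;

(b) the unannotated calculus derives s ≡ u, although ⟦s⟧ ≠ ⟦u⟧.

By (b), no other interpretation of ⋄ can make the presheaf model sound for that calculus.

*Proof.* Let ⊥ be the type 0 =_ℕ 1, and put

> P(κ₁,κ₂) = ▷^κ₂ ⊥ → ▷^κ₁ ⊥,
>
> G = ∀κ₁.∀κ₂. P(κ₁,κ₂) → ▷^κ₂ ℕ,
>
> Φ = (κ′; g:G, z:▷^κ′ ⊥),
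>
> s = g[κ][κ] (λ(y:▷^κ⊥). λ(α:κ). refl),
>
> u = g[κ′][κ] (λ(y:▷^κ⊥). λ(α:κ′). refl).

In s, refl has type ⊥ by reflecting y[α]. In u, it has that type by reflecting z[α]. The two terms coincide after [κ′/κ].

In the model, ▷^κ⊥ is a singleton if κ has time 0 and is empty otherwise. So P(μ₁,μ₂) has at most one element at w. It has one exactly when every arrow that sends μ₂ to time 0 also sends μ₁ to time 0. That is, μ₁ = μ₂ or w(μ₁) = 0.

Define a section g₀ of G as follows. Where P(μ₁,μ₂) is inhabited, return the constant function on the arrows ticking μ₂, with value 0 if μ₁ = μ₂ and value 1 otherwise.

We check naturality along τ. If τμ₂ has time 0, there is only the empty function. Otherwise τ keeps equal clocks equal. It also keeps μ₁ ≠ μ₂ distinct, since τμ₁ then has time 0. So the value is preserved.

Take a world with one clock, of time 0. Let γ interpret κ′ by that clock, g by g₀, and z by the empty function. At (ιγ,#), with # of time 1, ⟦s⟧ is constantly 0 and ⟦u⟧ is constantly 1. Evaluating at (⟨id,κ′(γ)⟩,∗) proves (a) and ⟦s⟧ ≠ ⟦u⟧.

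For the derivation, let t be s or u and work in Φ,κ. Since Φ is well formed without κ, we may apply both t and

> tirr t : ▷(α:κ).▷(α′:κ). t[α] = t[α′]

to ⋄: rename κ to a fresh clock and instantiate that clock by κ. This gives an element of ▷(α′:κ). t[⋄] = t[α′]. Reflection and η, followed by clock irrelevance for λκ.t[⋄] : ∀κ.ℕ, yield

> t ≡ λ(α′:κ). t[⋄] ≡ λ(α′:κ). (t[κ′/κ])[⋄].

The last term is the same for s and u. ∎

## 6. A model of the unannotated calculus

This section is not needed for the theorem. It shows that the exact syntax of [2] can be kept if sets are replaced by partial equivalence relations (PERs). As in [5, 12], clock quantification becomes intersection.

**Proposition 8.** The unannotated calculus has a sound, derivation-independent interpretation in world-indexed PERs, in which 0 and 1 are distinct.

*Proof.* Let Λ be the set of closed untyped λ-terms modulo β. Erase a term t to |t| by deleting types and all clock and tick abstractions and applications, including ⋄. Put |dfix t| = Y|t|, where Y is a fixed-point combinator. Use standard encodings for pairs and numbers, and a fixed term for refl.

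For c : Δ → w and an environment ρ in Λ, define a relation A(c,ρ) on Λ by recursion on A.

- ℕ relates each numeral to itself.
- t =_A u relates everything if A(c,ρ) relates |t|ρ to |u|ρ, and nothing otherwise.
- Σ(x:A).B relates a to a′ if A(c,ρ) relates their first projections and B(c,ρ[x↦π₁a]) relates their second projections.
- Π(x:A).B relates a to a′ if, for all σ and (b,b′) ∈ A(σc,ρ), B(σc,ρ[x↦b]) relates ab to a′b′.
- ∀κ.B is the intersection of B((σc)[κ↦μ],ρ) over all σ and μ.
- ▷(α:κ).B is the intersection of B(σc,ρ) over all σ ticking cκ.

By induction on A, these relations grow along arrows, commute with term and clock substitution, and are unchanged by tick substitution.

Define ρ ∼_c ρ′ by recursion on Γ. It always holds for the empty list. A declaration x:A adds the condition (ρx,ρ′x) ∈ A(c,ρ). For Γ,α:κ it means that c = σc₀ for some c₀ and σ such that σ ticks c₀κ and ρ, ρ′ are related in Γ at c₀.

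We show by induction on derivations that ρ ∼_c ρ′ implies the following:

- for A ≡ B, the relations A(c,ρ) and B(c,ρ′) are the same PER;
- for t ≡ u : A, the relation A(c,ρ) relates |t|ρ to |u|ρ′.

Formation and typing judgements are read as the reflexive cases.

If the types of Γ have this property, induction on Γ shows that ∼_c grows along arrows, is symmetric, and satisfies ρ ∼_c ρ′ ⇒ ρ ∼_c ρ. These are the facts used in the standard PER verification [13] of the rules for Π, Σ, ℕ and identity types.

For the other rules, relatedness in Φ at c is equivalent to relatedness in Φ,κ at c[κ↦μ]. This follows by induction on Γ. In one direction forget κ. In the other, replace each witness (c₀,σ) by ((ιc₀)[κ↦#], ⟨σ,μ⟩), where # has more time than μ. The same witness, with c₀ = c and σ = id, gives relatedness in Φ,κ,α:κ.

The rules for ∀ and ▷ now follow from the intersections. The rule for ⋄ follows from tick elimination, taking μ = cκ′. For dfix, induction on the time of cκ, using Y|t| = |t|(Y|t|), shows that A(c,ρ) relates Y|t|ρ to Y|t|ρ′. Hence so does (▷^κA)(c,ρ). Finally, the two sides of every equation for clocks, ticks, ⋄ and dfix have β-equal erasures. This includes both irrelevance axioms. ∎
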